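# Boosting inside the Hamiltonian for optimal quantum device calibration

Claude

*Autonomous unpublished manuscript*

**Abstract.** When experiments are expensive, a learning algorithm can start from a scientific model and learn only its errors. Base boosting applied this idea to the energy spectrum of a superconducting quantum device and lowered the test error of its control model by over 20%. Here we prove that every regressor that sees only the model's predicted spectrum has an error floor, and we remove this floor by boosting the Hamiltonian itself. For $n$ qubits with $p$ unknown offsets, gains and crosstalk coefficients, our polynomial-time algorithm attains excess mean squared error $(1+o(1))\sigma^2p/(nm)$ from $m$ spectra with noise level $\sigma$. This is minimax optimal, including the constant. A second algorithm makes no assumption on the measured spectra. On an explicit five-qubit model device, 95 noiseless spectra bring its error below half of what base boosting can reach with unlimited data. All results are mathematical, and we report no experiments or simulations.

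---

An analog quantum simulator is useful only if we know which Hamiltonian it implements. Its control model supplies a good first answer, and spectroscopy supplies a small number of examples with which to improve that answer [1, 2]. Calibration is therefore a learning problem with strong prior knowledge and little data.

Wozniakowski, Thompson, Gu and Binder addressed this problem with base boosting, which starts gradient boosting from the control model's predicted spectrum [3, 4]. Their gain is empirical. Y. Zhou has since found the minimax rate for correcting a black-box predictor, and this rate deteriorates with the number of inputs [5]. One can instead fit matrices to eigenvalues [2, 6–9], but the fit is nonconvex and its classical convergence theory is local. Indeed, D. Zhou et al. point out that spectra do not determine a general matrix family. They restore uniqueness with eigenvector information, and they leave sample complexity and the large-system limit open [10]. Accurate recent calibration schemes use site-resolved measurements or specially chosen settings [11–13]. Can a learner reach the statistical limit efficiently from eigenvalues at random settings alone?

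Here, we show that it can, for affine control errors on chains, square lattices and all other connected triangle-free graphs of bounded degree with at least three sites. The sums of the squared and cubed eigenvalues determine such errors, with a condition number independent of the number of qubits. Boosting on the residuals of these two sums converges geometrically, and a last round with eigenvector features gives the optimal error. To our knowledge, this is the first efficient algorithm with a proven optimal error for this calibration task.

## Results

**Benchmark task** – Consider one photon on a connected triangle-free graph with $n\ge3$ sites. For each site $i$ and edge $e=\{i,j\}$, put

$$E_i=|i\rangle\langle i|,\qquad E_e=\frac{|i\rangle\langle j|+|j\rangle\langle i|}{\sqrt2},\qquad H(h)=\sum_{a=1}^d h_aE_a .\tag{1}$$

The index $a$ runs over sites and edges. Thus $h_i$ is a detuning and $h_e/\sqrt2$ is a hopping rate. We write $\lambda(h)\in\mathbb R^n$ for the ordered spectrum of $H(h)$.

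The control model expects parameters $u$ and predicts the spectrum $X=\lambda(u)$. The device realizes parameters $h(u)$. We receive $m$ independent examples $(u,Y)$, where

$$Y=\lambda(h(u))+\sigma\xi,\qquad u=\mu+Dz .\tag{2}$$

Here $\xi$ is standard Gaussian, $z$ is independent of $\xi$ and uniform on $[-\sqrt3,\sqrt3]^d$, and $\mu,D$ are known. We measure a regressor $f$ by its excess mean squared error and its mean absolute error,

$$\mathcal E(f)=\tfrac1n\,\mathbb E\|f(u)-\lambda(h(u))\|^2,\qquad \mathrm{MAE}(f)=\tfrac1n\,\mathbb E\|f(u)-Y\|_1 .$$

Expectations include the training data. Unmarked norms are Euclidean or Frobenius norms.

We fix an energy unit and a number $\kappa$ that bounds the maximum degree, $\sigma$, $\|\mu\|_\infty$, $\|D\|_{\rm op}$ and $\|D^{-1}\|_{\rm op}$. The letters $c$ and $K$ denote positive constants that depend only on $\kappa$ and may change between occurrences.

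The benchmark of Ref. [3] is a chain with $n=5$, $d=9$ and $m=95$. Its detunings are uniform in $[-100,100]$ MHz and its hopping rates are uniform in $[0,50]$ MHz. We take these draws to be independent and call this *benchmark sampling*. It satisfies our assumptions with $\kappa=3$, in units of $100/\sqrt3$ MHz.

Our main error model is

$$h_\theta(u)=u+b+C(u-\mu),\qquad \theta=(b,C)\in\mathbb R^p,\qquad p=d(d+1).\tag{3}$$

It contains every offset, every gain error, and crosstalk between every pair of controls. The prior knowledge is that the true parameter $\theta^*$ lies in

$$\Theta=\{\theta:\ \|b\|_\infty\le r,\ \|C\|_{\rm op}\le r\},$$

where $r>0$ is fixed in Methods and depends only on $\kappa$. Since $r$ does not shrink with $n$, the permitted errors in a large device far exceed the typical level spacing.

**The limit of base boosting** – The regressor of Ref. [3] is a function of $X$ alone. On a chain, a setting $u$ and its mirror image $\bar u$ have the same predicted spectrum, although the device may respond to them differently. Let $\bar\theta$ denote $\theta$ with all indices mirrored.

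**Theorem 1.** *On a chain with benchmark sampling and $\theta^*\in\Theta$, every regressor that is a function of $X$ satisfies*

$$\mathcal E(f)\ \ge\ \frac1{4n}\,\mathbb E\|\lambda(h(u))-\lambda(h(\bar u))\|^2\ \ge\ \frac{c}{n^2}\,\|\theta^*-\bar\theta^*\|^2 .$$

The floor is positive for every device whose errors are not exactly mirror symmetric. It holds for any amount of data and any choice of basis functions.

**Learning framework** – We therefore place the additive expansion inside the Hamiltonian. Starting from the control model $\theta_0=0$, each *moment round* adds a correction to $\theta$ that is fitted to the residuals of $\sum_jY_j^2$ and $\sum_jY_j^3$. These sums do not depend on the order of the levels, so level crossings cannot mislead the fit.

After $L$ such rounds, an *eigenvector round* uses all $n$ residuals. Its features come from the eigenvectors $\psi_j$ of the current model, which are computed and need not be measured:

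$$\Phi_{ja}(h)=\frac{\partial\lambda_j}{\partial h_a}=\langle\psi_j|E_a|\psi_j\rangle,\qquad G_\theta(u)=\frac{\partial\lambda(h_\theta(u))}{\partial\theta}.$$

A least-squares fit gives $\hat\theta$ and the regressor

$$\hat f(u)=\lambda(h_{\theta_L}(u))+G_{\theta_L}(u)(\hat\theta-\theta_L)\tag{4}$$

(see Alg. 1 in Methods). This last round is the Newton step of inverse eigenvalue theory [6, 7], used in the manner of Le Cam's one-step estimator [14]. The moment rounds provide the starting point that it requires.

**Optimal boosting of prior knowledge** – Each moment round uses $2m_0$ fresh examples. The whole algorithm takes a number of arithmetic operations polynomial in $n$ and $m$.

**Theorem 2.** *Parts (a) and (b) hold for every $\theta^*\in\Theta$.*

*(a) If $m_0\ge Kp$, then after $L$ moment rounds*

$$\mathcal E(\lambda\circ h_{\theta_L})+\frac1n\,\mathbb E\|\theta_L-\theta^*\|^2\le K\Big(4^{-L}+\frac{\sigma^2p}{m_0}\Big).$$

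*This remains true if the entries of each $Y$ are sorted after the noise is added.*

*(b) Let $\sigma>0$, $0<\eta\le\frac14$, $L=\lceil\log_2(m+m/\sigma)\rceil$ and $m_0=\lfloor\eta m/(2L)\rfloor$. If $m\ge K\eta^{-7}L^3(n^2+\sigma^2n^{13})$, then*

$$\mathcal E(\hat f)\le(1+K\eta)\,\frac{\sigma^2p}{nm}.$$

*(c) For $\sigma>0$, every learning algorithm, efficient or not, returns regressors $f_m$ with*

$$\liminf_{m\to\infty}\ m\sup_{\theta^*\in\Theta}\mathcal E(f_m)\ge\frac{\sigma^2p}{n}.$$

Without noise, part (a) reaches error $\varepsilon$ from $O(n^2\log(1/\varepsilon))$ spectra. With noise, taking $\eta=m^{-1/8}$ in (b) matches (c), so the asymptotic minimax error is exactly $\sigma^2p/(nm)$. No spectral gap is assumed.

For comparison, the error of base boosting does not tend to zero on an asymmetric device. A black-box correction that also sees $u$ escapes that floor, but its guarantee for Lipschitz residuals decays as $m^{-2/(2+d)}$ [5]. This is $m^{-2/11}$ on the benchmark chain.

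**Boosting with few examples** – Theorem 2 assumes Eq. 3, and its constants are not tuned for $m=95$. Our next result has explicit constants and allows any law for $Y$.

Choose features $\varphi(u)\in\mathbb R^q$, possibly nonlinear, with $\mathbb E\|\varphi\|^2\le1$. Let $f_0$ be a fixed incumbent regressor with finite error, such as the control model or a separately trained base boosting regressor. Algorithm 2 in Methods makes one pass through the data and fits

$$f_W(u)=f_0(u)+\Phi(u)\,W\varphi(u),\qquad W\in\mathbb R^{d\times q}.$$

**Theorem 3.** *Let $u$ be bounded, with independent coordinates whose densities are at most $\pi_a$. Let $Y$ depend on $u$ in any way, with $\mathbb E\|Y\|_1<\infty$. For every $W$ with $\|W\|\le\Omega$, Algorithm 2 with radius $\Omega$ satisfies*

$$\mathrm{MAE}(\hat f)\le\mathrm{MAE}(f_W)+\frac{\Omega}{\sqrt{nm}}.\tag{5}$$

*If also $f_0=\lambda$ and $|(W\varphi(u))_a|\le\varepsilon_a$ almost surely, then*

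$$\mathrm{MAE}(\hat f)\le\mathrm{MAE}\big(\lambda(u+W\varphi(u))\big)+\frac{\Omega}{\sqrt{nm}}+\frac{2(n-1)}n\Big(\sum_a\varepsilon_a\sqrt{\pi_a\|E_a\|_{\rm tr}}\Big)^2,\tag{6}$$

*where $\|\cdot\|_{\rm tr}$ is the trace norm.*

Taking $W=0$ shows that the algorithm loses at most $\Omega/\sqrt{nm}$ to the incumbent. By Eq. 6, it also competes with the best corrected Hamiltonian, which is the solution of a nonconvex problem, up to a further term quadratic in the correction.

As an example, take benchmark sampling with $n=5$, $m=95$ and noiseless labels. Let the two end qubits have detuning offsets $+\varepsilon$ and $-\varepsilon$, where $0<\varepsilon\le0.5$ MHz. Run Algorithm 2 with $f_0=\lambda$, $\varphi=1$ and $\Omega=\sqrt2\,\varepsilon$, so that all nine offsets are treated as unknown. We prove in Methods that

$$\mathrm{MAE}(\hat f)\le0.081\,\varepsilon,\qquad\text{whereas}\qquad \mathrm{MAE}(f)\ge0.171\,\varepsilon\ \text{ for every function $f$ of }X.\tag{7}$$

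**Removing the prior knowledge** – At a polynomial cost in data, the control model and even the coupling graph can themselves be learned from spectra.

**Theorem 4.** *Let $h=\nu+Mz$ on an unknown connected triangle-free graph with $n\ge3$ sites and degree at most $\kappa$. Suppose that $\|M\|_{\rm op}$, $\|M^{-1}\|_{\rm op}$ and $\|\nu\|_\infty$ are at most $\kappa$, and that $\nu_e\ge1/\kappa$ on every edge. Given examples $(z,Y)$, a polynomial-time algorithm achieves the following, up to relabeling of the sites.*

*(a) If $\sigma=0$, it almost surely recovers the graph, $\nu$ and $M$ from $\binom{d+3}3$ examples, in exact arithmetic.*

*(b) For $\sigma\le\kappa$ and $0<\alpha<1$, it uses $Kn^{11}\alpha^{-4}$ examples. With probability at least $1-\alpha$, it returns the graph and a control model $(\mu,D)$ to which Theorem 2 applies, with $2\kappa$ in place of $\kappa$.*

The optimal error is thus attainable with high probability for all these devices, with no assumption that the control errors are small.

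## Discussion

Base boosting passes a model's predictions to the learner and discards the rest of the model. Theorem 1 quantifies the cost of this choice. Keeping the Hamiltonian gives the optimal error for affine control errors, and it also recovers the offsets and crosstalk. One can then invert Eq. 3 to program a desired Hamiltonian. For this class of lattice models, our results address the questions of sample complexity and large-system stability raised in Ref. [10], using eigenvalues only.

Some condition on the graph is necessary for recovery. On a single edge or a triangle, $H(h)$ ranges over all real symmetric matrices. Rotations of the basis then produce a continuum of affine devices with identical spectra.

The results have three limits. First, we have not analyzed the experimental data of Ref. [3], so we claim no new test error on that dataset, and Eq. 7 concerns a model device. Second, the sample sizes in Theorems 2(b) and 4(b) are large polynomials that we have not optimized. Third, the lower bound concerns eigenvalues at random settings, and it does not constrain the richer measurements of Refs. [11–13].

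## Methods

**Background** – The matrices $E_a$ are orthonormal, so the Hoffman–Wielandt inequality [15] gives

$$\|\lambda(h)-\lambda(h')\|\le\|h-h'\|,\qquad \|\Phi\|_{\rm op}\le1 .\tag{8}$$

The discriminant of $H(h)$ is a nonzero polynomial in $h$. Hence the spectrum is almost surely simple, and $\Phi$ is defined, whenever $h$ has a density. We write $x=u-\mu=Dz$ and $\lambda_\theta=\lambda\circ h_\theta$. We use three further facts.

(F1) For polynomials of bounded degree under a log-concave measure, the $L^1$ and $L^8$ norms are comparable, with constants independent of the dimension [16]. Applying this to the squared norm shows that the $L^2$ and $L^8$ norms of a vector of such polynomials are comparable too.

(F2) For independent copies $V_i$ of a random vector $V$,

$$\Big\|\frac1k\sum_{i=1}^kV_i-\mathbb EV\Big\|_{L^4}\le\frac{3}{\sqrt k}\,\|V\|_{L^4}.$$

Indeed, expanding the fourth power gives $\mathbb E\|\sum_i V_i\|^4\le3k^2\,\mathbb E\|V\|^4$ for centered $V$, and centering at most doubles the $L^4$ norm.

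(F3) Let $\Pi$ be the projection in $L^2(z)$ onto the orthogonal complement of the affine functions. For a symmetric matrix $A$ and a symmetric three-index tensor $B$,

$$c(\|A\|^2+\|B\|^2)\le\|\Pi[A(x,x)+B(x,x,x)]\|_{L^2}^2\le K(\|A\|^2+\|B\|^2).$$

To see this, take distinct indices $a,b,c$. The projected quadratic and cubic monomials are

$$z_az_b,\quad z_a^2-1,\quad z_az_bz_c,\quad (z_a^2-1)z_b,\quad z_a^3-\tfrac95z_a .\tag{9}$$

They are orthogonal, with squared norms $1,\frac45,1,\frac45,\frac{108}{175}$. Each coefficient is a tensor entry times a multiplicity between 1 and 6. The substitution $x=Dz$ changes the tensor norms by bounded factors.

**Stability of two moments** – Put $P(h)=(\operatorname{tr}H(h)^2,\operatorname{tr}H(h)^3)$. Then $P(h)=(\|h\|^2,T(h,h,h))$, where $T_{abc}=\operatorname{tr}(E_aE_bE_c)$ is symmetric. Because the graph has no triangles, the only nonzero entries, up to permutation, are

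$$T_{iii}=1,\qquad T_{iee}=\tfrac12\quad(i\in e).\tag{10}$$

Write $T[v]$ for the matrix $T(v,\cdot,\cdot)$. Summing its squared entries and bounding its row sums gives

$$\|T[v]\|^2=\|v\|^2+\tfrac14\sum_{\{i,j\}\text{ edge}}(v_i+v_j)^2\le K\|v\|^2,\qquad \|T[v]\|_{\rm op}\le K\|v\|_\infty .\tag{11}$$

Let $\Psi(\theta)=\Pi P(h_\theta)$, and let $J(z)$ be its derivative at $\theta=0$. This is a $2\times p$ matrix of polynomials of degree at most three. Both $J$ and $\mathcal J=\mathbb EJ^TJ$ can be computed exactly from the control model.

**Lemma 1.** *There are $c_0>0$ and $0<r\le\frac14$, depending only on $\kappa$, such that $c_0^2I\preceq\mathcal J\preceq KI$ and, for all $\theta,\theta'\in2\Theta$,*

$$\|\Psi(\theta)-\Psi(\theta')-J(\theta-\theta')\|_{L^2}\le\tfrac14c_0\|\theta-\theta'\|,\tag{12}$$

$$c\|\theta-\theta'\|\le\|P(h_\theta)-P(h_{\theta'})\|_{L^2}\le K\sqrt n\,\|\lambda_\theta-\lambda_{\theta'}\|_{L^2}\le K\sqrt n\,\|\theta-\theta'\| .\tag{13}$$

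*Proof.* Write $h_\theta=\nu+Nx$, with $\nu=\mu+b$ and $N=I+C$. Up to affine functions, the two components of $P(h_\theta)$ are $Q(x,x)$ and $3A(x,x)+B(x,x,x)$, where

$$Q=N^TN,\qquad A=N^TT[\nu]N,\qquad B=T(N\cdot,N\cdot,N\cdot).$$

Their derivatives in a direction $(\beta,\Gamma)$ are

$$\dot Q=\Gamma^TN+N^T\Gamma,\qquad \dot A=N^TT[\beta]N+\Gamma^TT[\nu]N+N^TT[\nu]\Gamma,$$

$$\dot B=T(\Gamma\cdot,N\cdot,N\cdot)+T(N\cdot,\Gamma\cdot,N\cdot)+T(N\cdot,N\cdot,\Gamma\cdot).$$

Applying Eq. 11 to the columns of $\Gamma$ gives $\|T(\Gamma\cdot,U\cdot,V\cdot)\|\le K\|\Gamma\|\|U\|_{\rm op}\|V\|_{\rm op}$ for all matrices $U,V$. On $2\Theta$, the matrices $N$ and $T[\nu]$ have operator norm at most $K$, and they lie within $Kr$ of $I$ and $T[\mu]$ in that norm. Therefore the derivative of $(Q,A,B)$ has operator norm at most $K$, and it differs from its value at zero by at most $Kr$.

Next we invert the derivative at zero. There $\dot Q=\Gamma+\Gamma^T$, so it suffices to find one of $\Gamma_{ab},\Gamma_{ba}$ for each pair $a\ne b$. We have

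$$\dot B_{abc}=\sum_l\,(T_{lbc}\Gamma_{la}+T_{alc}\Gamma_{lb}+T_{abl}\Gamma_{lc}),$$

and Eq. 10 gives three cases.

- Let $i$ be a site, and let $a$ be another site or an edge not containing $i$. Then $\Gamma_{ia}=\dot B_{aii}$.
- Let $e\ne e'$ be edges, and choose $i\in e\setminus e'$. Then $\Gamma_{ee'}=2\dot B_{iee'}$.
- Let $e=\{i,j\}$. Since the graph is connected and $n\ge3$, we can name the endpoints so that there is another edge $e'=\{j,k\}$. Then $\dot B_{ee'e'}=\frac12(\Gamma_{je}+\Gamma_{ke})$ and $\dot B_{eee}=\frac32(\Gamma_{ie}+\Gamma_{je})$. Hence $\Gamma_{je}=2\dot B_{ee'e'}-\dot B_{ekk}$ and $\Gamma_{ie}=\frac23\dot B_{eee}-\Gamma_{je}$.

Each entry of $\Gamma$ is thus a combination, with bounded coefficients, of at most four entries of $\dot Q$ and $\dot B$. Each of those entries is used a bounded number of times. It follows that $\|\Gamma\|\le K(\|\dot Q\|+\|\dot B\|)$. Equation 11 then gives $\|\beta\|\le\|T[\beta]\|\le\|\dot A\|+K\|\Gamma\|$.

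Fact (F3) now yields the bounds on $\mathcal J$, with $c_0$ independent of $r$. Integrating the derivative along the segment from $\theta'$ to $\theta$ bounds the left side of Eq. 12 by $Kr\|\theta-\theta'\|$. We fix $r$ so that $Kr\le c_0/4$. This proves Eq. 12. It also proves the first inequality of Eq. 13, because $\Pi$ is a contraction.

For the second inequality, let $H,H'$ be the two Hamiltonians and let $k\in\{2,3\}$. The mean value theorem and Cauchy–Schwarz give

$$|\operatorname{tr}H^k-\operatorname{tr}H'^k|\le k\,\|\lambda_\theta-\lambda_{\theta'}\|\,\big(\operatorname{tr}H^{2k-2}+\operatorname{tr}H'^{\,2k-2}\big)^{1/2}.$$

Each trace on the right has expectation at most $Kn$, since it sums at most $Kn$ products of matrix entries with bounded moments. Taking expectations proves the inequality with an $L^1$ norm on the left, and (F1) upgrades this to $L^2$. The last inequality of Eq. 13 follows from Eq. 8. ∎

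**Moment rounds** – The complete algorithm is as follows.

> **Algorithm 1:** *HamiltonianBoost*
>
> **Input:** $m$ examples, number of rounds $L$, batch size $m_0$.
>
> **Initialize:** $\theta_0=0$.
>
> **For** $t=0,\dots,L-1$, take two fresh batches of $m_0$ examples.
>
> (a) Compute the residuals $w=(\sum_jY_j^2,\sum_jY_j^3)-P(h_{\theta_t}(u))$.
>
> (b) On the first batch, estimate their affine part by $\hat\ell(z)=m_0^{-1}\sum_i(1+z\cdot z^{(i)})\,w^{(i)}$.
>
> (c) On the second batch, form $\theta_t+m_0^{-1}\mathcal J^{-1}\sum_iJ(z^{(i)})^T\big(w^{(i)}-\hat\ell(z^{(i)})\big)$.
>
> (d) Obtain $\theta_{t+1}$ by clipping the entries of $b$ to $[-r,r]$ and the singular values of $C$ at $r$.
>
> **Eigenvector round:** On the remaining $m_1$ examples, put $G_i=G_{\theta_L}(u^{(i)})$ and $\hat{\mathcal I}=m_1^{-1}\sum_iG_i^TG_i$. If $\hat{\mathcal I}\succeq I/m$, set $\hat\theta=\theta_L+m_1^{-1}\hat{\mathcal I}^{-1}\sum_iG_i^T\big(Y^{(i)}-\lambda_{\theta_L}(u^{(i)})\big)$. Otherwise set $\hat\theta=\theta_L$.
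>
> **Output:** the regressor in Eq. 4.

*Proof of Theorem 2(a).* Condition on $\theta_t$ and put $\rho=\|\theta_t-\theta^*\|$. Write $H^*=H(h_{\theta^*})$ and $w=w_0(z)+\zeta$, where

$$w_0=\mathbb E[w\mid z]=P(h_{\theta^*})-P(h_{\theta_t})+(n\sigma^2,\ 3\sigma^2\operatorname{tr}H^*).$$

The last term is affine in $z$. Hence $w_0=\Psi(\theta^*)-\Psi(\theta_t)+\ell$, where $\ell$ is the projection of $w_0$ onto the affine functions.

Given $z$, the noise $\zeta$ is a sum of $n$ independent centered polynomials in Gaussian variables, with total variance at most $K\sigma^2(n+\operatorname{tr}H^{*4})$. Applying (F1), first in $\xi$ and then in $z$, gives $\|\zeta\|_{L^8}\le K\sigma\sqrt n$. Together with Eq. 13, this gives $\|w\|_{L^8}\le K(\sqrt n\rho+n\sigma)$.

Line (b) estimates the coefficients of $\ell$ in the orthonormal basis $1,z_1,\dots,z_d$ by sample means. Let $\tau$ be the Euclidean norm of the error in these coefficients. By (F2) and $m_0\ge d^2$,

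$$\|\tau\|_{L^4}\le K\sqrt{d/m_0}\,(\sqrt n\rho+n\sigma)\le K(\rho+\sigma\sqrt n).\tag{14}$$

Now condition on the first batch as well. The entries of $J$ are orthogonal to affine functions. The mean of the vector in line (c), minus $\theta^*$, is therefore

$$\mathcal J^{-1}\,\mathbb E\,J^T\big[\Psi(\theta^*)-\Psi(\theta_t)-J(\theta^*-\theta_t)\big].$$

The map $g\mapsto\mathcal J^{-1}\mathbb EJ^Tg$ has norm at most $1/c_0$ on $L^2$. By Eq. 12, the displayed vector has norm at most $\rho/4$.

To bound the fluctuation about this mean, note that $\mathbb E\|J\|^2=\operatorname{tr}\mathcal J\le Kp$ and

$$w-\hat\ell=\Psi(\theta^*)-\Psi(\theta_t)+(\ell-\hat\ell)+\zeta .$$

By Lemma 1, (F1), (F2) and Hölder's inequality, the fluctuation has $L^4$ norm at most $K\sqrt{p/m_0}\,(\rho+\tau+\sigma\sqrt n)$.

Line (d) is the Euclidean projection onto the convex set $\Theta$, so it cannot increase the distance to $\theta^*$. Put $\rho_t=\|\theta_t-\theta^*\|_{L^4}$. For $m_0\ge Kp$ with $K$ large, Eq. 14 and Minkowski's inequality give

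$$\rho_{t+1}\le\tfrac12\rho_t+K\sigma\sqrt{np/m_0}.$$

Since $\rho_0\le K\sqrt n$, we obtain

$$\rho_L^2\le Kn\,(4^{-L}+\sigma^2p/m_0).\tag{15}$$

Equation 8 converts this into the bound on $\mathcal E$. Only symmetric functions of $Y$ were used, so sorting has no effect. ∎

**Level crossings** – First-order perturbation theory fails near a crossing. The next lemma shows that its average error is nevertheless quadratic. The argument averages over one parameter at a time, in the spirit of Wegner's estimate [17].

**Lemma 2.** *Let $\Lambda(y)$ be the ordered spectrum of the real symmetric $n\times n$ matrix $V_0+\sum_ay_aV_a$. Suppose that the $y_a$ are independent with densities at most $\pi_a$, and that the spectrum is almost surely simple. For every measurable $v(y)$ with $|v_a|\le\varepsilon_a$,*

$$\mathbb E\|\Lambda(y+v)-\Lambda(y)-\Lambda'(y)v\|_1\le2(n-1)\Big(\sum_a\varepsilon_a\sqrt{\pi_a\|V_a\|_{\rm tr}}\Big)^2 .$$

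*Proof.* Let $S_k(y)$ be the sum of the $k$ largest eigenvalues. By Ky Fan's principle [15], it is the maximum of $\operatorname{tr}[F(V_0+\sum_ay_aV_a)]$ over orthogonal projectors $F$ of rank $k$. It is therefore convex, and its slope along $y_a$ stays in an interval of length $\|V_a\|_{\rm tr}$.

Define $\Delta_k(v)=S_k(y+v)-S_k(y)-\nabla S_k(y)\cdot v$. This function is convex, nonnegative and zero at $v=0$, and $\Delta_0=\Delta_n=0$. The remainder of the $k$th largest eigenvalue is $\Delta_k-\Delta_{k-1}$. The norm in the lemma is thus at most $2\sum_{k=1}^{n-1}\Delta_k$.

Discard coordinates with $\varepsilon_aV_a=0$. Choose positive weights $\omega_a$ summing to one, put $t_a=\varepsilon_a/\omega_a$, and let $\mathbf e_a$ be the coordinate vectors. Convexity gives

$$\Delta_k(v)\le\sum_a\omega_a\Delta_k(v_a\mathbf e_a/\omega_a)\le\sum_a\omega_a\big[\Delta_k(t_a\mathbf e_a)+\Delta_k(-t_a\mathbf e_a)\big].$$

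The bracket equals $S_k(y+t_a\mathbf e_a)+S_k(y-t_a\mathbf e_a)-2S_k(y)$. As a function of $y_a$, it is the convolution of the positive measure $\partial_a^2S_k$ with a triangular function of area $t_a^2$. Its integral is at most $t_a^2\|V_a\|_{\rm tr}$, so

$$\mathbb E\Delta_k\le\sum_a\pi_a\|V_a\|_{\rm tr}\,\varepsilon_a^2/\omega_a .$$

Taking $\omega_a$ proportional to $\varepsilon_a\sqrt{\pi_a\|V_a\|_{\rm tr}}$ completes the proof. ∎

**Eigenvector round** – Let $\mathcal I(\theta)=\mathbb EG_\theta^TG_\theta$. In Eq. 13, let $\theta'$ approach $\theta\in\Theta$ along a line. Dominated convergence, justified by Eq. 8, gives

$$(c/n)\,I\preceq\mathcal I(\theta)\preceq KI .\tag{16}$$

Equation 8 also gives $\|G_\theta\|_{\rm op}^2\le1+\|x\|^2\le Kn$.

*Proof of Theorem 2(b).* Write $G=G_{\theta_L}$, $\mathcal I=\mathcal I(\theta_L)$ and $\rho=\|\theta_L-\theta^*\|$. Define the remainder

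$$R=\lambda_{\theta^*}-\lambda_{\theta_L}-G(\theta^*-\theta_L).$$

We first bound $R$, conditionally on $\theta_L$. We have $h_{\theta_L}=\nu+Mz$, where $M$ and $M^{-1}$ have operator norm at most $K$. Apply Lemma 2 with $y=z$, $V_a=H(M\mathbf e_a)$ and $v=M^{-1}(h_{\theta^*}-h_{\theta_L})$. Here $\|V_a\|_{\rm tr}\le K\sqrt n$.

The vector $v$ is affine in $z$, with a coefficient matrix of Frobenius norm at most $K\rho$. We may take $\varepsilon_a$ to be $\sqrt{1+3d}$ times the norm of its $a$th row, so that $\sum_a\varepsilon_a\le Kn\rho$. Thus $\mathbb E_z\|R\|_1\le Kn^{7/2}\rho^2$.

By Eq. 8, $\|R\|_\infty\le K\sqrt n\rho$. Multiplying these bounds and averaging over $\theta_L$ gives

$$\mathbb E\|R\|^2\le Kn^4\rho_L^3\le K\,\frac{\sigma^2p}m\Big(\frac{\sigma^2n^{13}L^3}{\eta^3m}\Big)^{1/2}\le\eta^2\,\frac{\sigma^2p}m .\tag{17}$$

The middle step uses $\rho_L^2\le K\sigma^2npL/(\eta m)$. This follows from Eq. 15, since the hypotheses give $m_0\ge Kp$ and $2^{-L}\le\sigma/m$.

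Next, the matrix Chernoff bound [18] concerns an average of $k$ independent positive semidefinite $p\times p$ matrices with mean $I$ and operator norm at most $a$. It states that the average has an eigenvalue below $1-\eta$ with probability at most $p\exp(-\eta^2k/(2a))$. We apply it to $\mathcal I^{-1/2}G_i^TG_i\mathcal I^{-1/2}$, with $a=Kn^2$ and $k=m_1\ge(1-\eta)m$. The event

$$\mathcal A=\{\hat{\mathcal I}\succeq(1-\eta)\mathcal I\}$$

then fails with probability at most $p\exp(-c\eta^2m/n^2)\le m^{-8}$.

On $\mathcal A$, Eq. 16 gives $\hat{\mathcal I}\succeq I/m$, so the least-squares step is taken. The stacked vector $(G_i(\hat\theta-\theta^*))_i$ is an orthogonal projection of rank $p$ applied to $(R(u^{(i)})+\sigma\xi^{(i)})_i$. The noise is centered and independent of the projection, the remainders and $\mathcal A$. Hence

$$\mathbb E\big[\mathbf 1_{\mathcal A}\,\|\mathcal I^{1/2}(\hat\theta-\theta^*)\|^2\big]\le\frac1{1-\eta}\Big(\frac{\sigma^2p}{m_1}+\mathbb E\|R\|^2\Big).\tag{18}$$

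Outside $\mathcal A$, the test in Algorithm 1 still ensures that

$$\|\hat\theta-\theta_L\|^2\le\frac m{m_1}\sum_i\|Y^{(i)}-\lambda_{\theta_L}(u^{(i)})\|^2 .$$

It follows that $\|\hat\theta-\theta^*\|_{L^4}^2\le Km(\rho_L^2+n\sigma^2)\le Kmn\sigma^2$. By Cauchy–Schwarz and Eq. 16, the complement of $\mathcal A$ adds at most $Kn\sigma^2m^{-3}\le\eta\sigma^2p/m$ to Eq. 18.

Finally, $\hat f-\lambda_{\theta^*}=G(\hat\theta-\theta^*)-R$. The triangle inequality in $L^2$, with Eqs. 17 and 18, gives $n\mathcal E(\hat f)\le(1+K\eta)\sigma^2p/m$. ∎

**Lower bounds** – The minimax bound follows the van Trees argument [19].

*Proof of Theorem 2(c).* Draw $\theta$ from a smooth density supported in a small ball about zero inside $\Theta$, with finite Fisher information matrix $\mathcal I_0$. Let brackets denote averages over this prior.

Let $U$ be the gradient in $\theta$ of the log joint density of $\theta$ and the data. Then $\mathbb EUU^T=m\langle\mathcal I\rangle/\sigma^2+\mathcal I_0$. We may assume that the algorithm has finite average error. Since $\lambda_\theta(u)$ is Lipschitz in $\theta$, integration by parts gives, for almost every test point $u$,

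$$\mathbb E\big[(f_m(u)-\lambda_\theta(u))\,U^T\big]=\langle G(u)\rangle .$$

Project each component of the error onto the span of the components of $U$, and then average over $u$. This yields

$$n\sup_{\Theta}\mathcal E(f_m)\ge\operatorname{tr}\Big[\mathbb E_u\big(\langle G\rangle^T\langle G\rangle\big)\,\big(m\langle\mathcal I\rangle/\sigma^2+\mathcal I_0\big)^{-1}\Big].$$

Multiply by $m$ and let $m\to\infty$. Then shrink the prior to zero. The matrix $G_\theta(u)$ is bounded, and it is continuous at $\theta=0$ for almost every $u$. Both $\mathbb E_u(\langle G\rangle^T\langle G\rangle)$ and $\langle\mathcal I\rangle$ therefore tend to $\mathcal I(0)$, which is invertible by Eq. 16. The resulting limit is $\sigma^2p$. ∎

*Proof of Theorem 1.* The settings $u$ and $\bar u$ have the same law and the same $X$. Therefore

$$2n\,\mathcal E(f)=\mathbb E\|f(X)-\lambda(h(u))\|^2+\mathbb E\|f(X)-\lambda(h(\bar u))\|^2\ge\tfrac12\,\mathbb E\|\lambda(h(u))-\lambda(h(\bar u))\|^2 .$$

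Mirroring preserves spectra, $\mu$ and $\Theta$, so $\lambda_{\theta^*}(\bar u)=\lambda_{\bar\theta^*}(u)$. Equation 13 gives the second inequality. ∎

**Single-pass boosting** – The second algorithm applies the standard averaged subgradient method [20] to the eigenvector features.

> **Algorithm 2:** *EigenvectorBoost*
>
> **Input:** $m$ examples, incumbent $f_0$, features $\varphi$, radius $\Omega$.
>
> **Initialize:** $W_1=0$ and $s=\Omega\sqrt{n/m}$.
>
> **For** $i=1,\dots,m$:
>
> (a) Compute $Z_i=n^{-1}\Phi(u^{(i)})^T\operatorname{sign}\big(f_{W_i}(u^{(i)})-Y^{(i)}\big)\,\varphi(u^{(i)})^T$.
>
> (b) Set $W_{i+1}=W_i-sZ_i$.
>
> **Output:** $\hat f=m^{-1}\sum_{i=1}^mf_{W_i}$.

*Proof of Theorem 3.* The matrix $Z_i$ is a subgradient of the $i$th example's loss, which is convex in $W$. Equation 8 gives $\mathbb E\|Z_i\|^2\le1/n$. Expanding $\|W_{i+1}-W\|^2$ and summing over $i$ yields

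$$\frac1m\sum_i\mathbb E\langle Z_i,W_i-W\rangle\le\frac{\Omega^2}{2sm}+\frac s{2n}=\frac\Omega{\sqrt{nm}}.$$

The iterate $W_i$ is independent of the $i$th example. By convexity, the left side is at least $\mathrm{MAE}(\hat f)-\mathrm{MAE}(f_W)$, which proves Eq. 5. Lemma 2 with $y=u$, $V_a=E_a$ and $v=W\varphi$ gives Eq. 6. ∎

*Proof of Eq. 7.* We work in MHz. The offset is $v=\varepsilon(\mathbf e_1-\mathbf e_5)$, and $\pi_1=\pi_5=1/200$. For both $v$ and $-v$, Lemma 2 bounds the mean remainder per level by $\frac85(2\varepsilon)^2/200\le0.016\,\varepsilon$. Equation 6 gives

$$\mathrm{MAE}(\hat f)\le\big(\sqrt{2/475}+0.016\big)\,\varepsilon\le0.081\,\varepsilon .$$

Since $\bar v=-v$, the mirror argument and the triangle inequality show that every function $f$ of $X$ has

$$\mathrm{MAE}(f)\ge\tfrac1{10}\,\mathbb E\|\lambda(u+v)-\lambda(u-v)\|_1\ge\tfrac15\,\mathbb E\|\Phi v\|_1-0.016\,\varepsilon .$$

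Here $(\Phi v)_j=\varepsilon(\psi_j(1)^2-\psi_j(5)^2)$. The weights $\psi_j(1)^2$ and $\psi_j(5)^2$ define two probability distributions on the eigenvalues. Their means are $u_1$ and $u_5$, and their variances are the squared hopping rates $g_{12}^2$ and $g_{45}^2$.

Put $a=u_1-u_5$. Then $\varepsilon a=\sum_j(\Phi v)_j\big(\lambda_j-\frac{u_1+u_5}2\big)$. Cauchy–Schwarz, with $|(\Phi v)_j|\le\varepsilon(\psi_j(1)^2+\psi_j(5)^2)$, gives

$$\varepsilon a^2\le\|\Phi v\|_1\,\big(g_{12}^2+g_{45}^2+a^2/2\big).$$

The quantity $2(g_{12}^2+g_{45}^2)$ is independent of $a$ and has mean $10^4/3$. The density of $|a|$ is $(1-t/200)/100$ on $[0,200]$. By Jensen's inequality,

$$\frac{\mathbb E\|\Phi v\|_1}{2\varepsilon}\ge\mathbb E\,\frac{a^2}{a^2+10^4/3}=1-\frac{\arctan(2\sqrt3)}{\sqrt3}+\frac{\ln13}{12}>0.469 .$$

Hence $\mathrm{MAE}(f)\ge(0.1876-0.016)\,\varepsilon\ge0.171\,\varepsilon$. ∎

**Recovery without a control model** – We whiten a tensor and diagonalize a random slice, as in the method of moments [21]. The additional step is to find a subspace on which all slices of $T$ are diagonal.

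*Proof of Theorem 4(a).* Almost surely, $\binom{d+3}3$ random points determine a cubic polynomial in $d$ variables. Interpolating $P(\nu+Mz)$ therefore gives

$$M^T\nu,\qquad Q=M^TM,\qquad B=T(M\cdot,M\cdot,M\cdot).$$

Apply $Q^{-1/2}$ to each index of $B$. The result is $B'=T(O\cdot,O\cdot,O\cdot)$, where $O=MQ^{-1/2}$ is orthogonal.

Let $S$ be the matrix of the quadratic form $\frac14\sum_{\{i,j\}\text{ edge}}(v_i+v_j)^2$ on $\mathbb R^d$. By Eq. 11, the known quadratic form $\|B'[y]\|^2-\|y\|^2$ has matrix $O^TSO$. Draw a standard Gaussian vector $g$ and put $y=O^TSOg$. Then $v=Oy=SOg$ vanishes on all edges. Consequently

$$B'[y]=O^TT[v]\,O,$$

where $T[v]$ is diagonal, with entries $v_i$ on sites and $(v_i+v_j)/2$ on edges.

We claim that these entries are separated. The difference of any two is $k\cdot v/2$, where $k$ is a nonzero integer vector supported on the sites. There are three cases.

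- For two sites, $k$ has exactly two nonzero entries.
- For a site and an edge, $k$ has exactly two nonzero entries or has entries of unequal magnitude.
- For two edges, $k$ has exactly two nonzero entries or has equal entries at the ends of an edge.

A nonzero site vector in the kernel of $S$ changes sign across every edge. By connectivity, it has $n\ge3$ nonzero entries of equal magnitude. Thus $Sk\ne0$ in every case. Since $4Sk$ has integer entries, $k\cdot v/2$ is a Gaussian variable with standard deviation at least $1/8$. A union bound shows that the smallest gap is below $\gamma$ with probability at most $4d^2\gamma$.

Almost surely, then, the eigenvectors of $B'[y]$ are the rows $o_a$ of $O$, up to order and sign. The value $B'(o_a,o_a,o_a)$ is $\pm1$ for a site and $0$ for an edge. This identifies the sites and fixes their signs. The value $B'(o_i,o_e,o_e)$ is $\frac12$ if $i\in e$ and $0$ otherwise, which identifies the graph. Finally,

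$$M=OQ^{1/2},\qquad \nu=OQ^{-1/2}(M^T\nu),\tag{19}$$

and the conditions $\nu_e>0$ fix the remaining signs. ∎

*Proof of Theorem 4(b).* Estimate $M^T\nu$, $Q$ and $B$ by correlating the two measured power sums with the variables $z_a$ and the polynomials in Eq. 9. These estimates are unbiased, because noise shifts the mean of the first sum by a constant and that of the second by an affine function. There are at most $Kn^3$ coefficients, each estimated with variance at most $Kn^2/m$. Their total Euclidean error $\tau$ satisfies $\mathbb E\tau^2\le Kn^5/m$.

By Markov's inequality and the gap bound above, with probability at least $1-\alpha$ we have

$$\tau\le K\sqrt{n^5/(\alpha m)},\qquad \|g\|\le K\sqrt{n/\alpha},\qquad \text{smallest gap}\ge c\alpha/n^2 .$$

Run the procedure of part (a) on the estimates. The maps $Q\mapsto Q^{\pm1/2}$ are Lipschitz in Frobenius norm on matrices with spectrum in $[c,K]$. By Eq. 11, the tensors $B$ and $B'$ have operator norm at most $K$ when viewed as $d\times d^2$ matrices. Hence $B'$ and $O^TSO$ are obtained with error at most $K\tau$, and $B'[y]$ with error at most $K\tau\|g\|$.

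The Davis–Kahan bound [22] states that each unit eigenvector moves, up to sign, by at most $2^{3/2}$ times the operator norm of the perturbation divided by the gap. Each $o_a$ therefore has error at most $Kn^5\alpha^{-2}m^{-1/2}$. For $m\ge Kn^{11}\alpha^{-4}$, the tests for sites, incidence and signs are all decided correctly by rounding, since their margins are at least $c$. Equation 19 gives

$$\|\hat M-M\|_{\rm op}+\|\hat\nu-\nu\|_\infty\le Kn^{11/2}\alpha^{-2}m^{-1/2}.$$

Choose $\mu=\hat\nu$ and $D=\hat M$. The device then has the form of Eq. 3, with $b=\nu-\hat\nu$ and $C=M\hat M^{-1}-I$. If the constant in the sample size is large enough, our assumptions hold with $2\kappa$, and $(b,C)$ lies in the corresponding set $\Theta$. ∎

## Data Availability

No data were generated or analyzed. The benchmark parameters are those stated in Ref. [3].
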